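\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\usepackage[capitalise,noabbrev]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cmso}{\mathsf{CMSO}_2}

\title{Sparse induced subgraphs in graphs with no large\\ induced packing of planar minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph without $k$ disjoint minor models of a planar graph $H$ has bounded treewidth, so many optimisation problems are easy on it. This fails if we only forbid \emph{induced} packings, in which distinct models are also non-adjacent.

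We prove that a broad family of problems nevertheless remains tractable. For every planar graph $H$, all integers $k$ and $r$, and every $\cmso$ sentence $\psi$, there is a polynomial-time algorithm which, given a graph with no induced packing of $k$ models of $H$, finds a maximum-weight induced subgraph of treewidth at most $r$ satisfying $\psi$. For $H=K_3$, this confirms a conjecture of Gartland and Lokshtanov for graphs excluding a disjoint union of triangles as an induced minor. It follows that induced packings of $k$ models of $H$ can be detected in polynomial time in arbitrary graphs, which answers a question of Chudnovsky, Reinald, and Thomass\'e.
\end{abstract}

\section{Introduction}

Robertson and Seymour~\cite{RS} extended the Erd\H{o}s--P\'osa theorem~\cite{EP} from cycles to the minor models of any planar graph $H$. If a graph has no $k$ disjoint models of $H$, then deleting boundedly many vertices makes it $H$-minor-free. Its treewidth is therefore bounded, and Courcelle's theorem~\cite{Courcelle} applies.

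Recent work asks what survives when the packed subgraphs must also be non-adjacent. An \emph{$H$-model} is a vertex set inducing a graph with an $H$ minor. An \emph{induced packing} is a family of disjoint vertex sets with no edges between them. We call a graph \emph{$(k,H)$-free} if it has no induced packing of $k$ $H$-models. Erd\H{o}s--P\'osa theorems for induced packings are known for cycles~\cite{AGHK}, for long cycles through prescribed vertices~\cite{AK}, and for planar minors~\cite{CRT}. They provide few \emph{neighbourhoods} meeting all the objects. A neighbourhood can be large and dense, so these theorems do not by themselves give algorithms.

We consider the following problem, for a fixed integer $r\geq0$ and a fixed sentence $\psi$ of counting monadic second-order logic ($\cmso$).
\begin{quote}
\emph{$(\tw\leq r,\psi)$-MWIS.} Given a graph $G$ with rational vertex weights, find a set $S\subseteq V(G)$ of maximum weight such that $G[S]$ has treewidth at most $r$ and satisfies $\psi$, or report that there is none.
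\end{quote}
It includes finding a heaviest independent set, induced forest, induced cycle, induced cactus, or induced outerplanar subgraph. Gartland and Lokshtanov conjectured that it is solvable in polynomial time on graphs excluding any fixed planar induced minor; see~\cite{Gartland,BCMPR}. Bonnet and Chang~\cite{BC} showed that, unless $\mathsf{P}=\mathsf{NP}$, this fails for some planar graphs. It remains to determine for which it holds. The disjoint union of $k$ triangles is a basic case, and the graphs excluding it as an induced minor are exactly the $(k,K_3)$-free graphs. We settle this case in a more general form.

\begin{theorem}\label{thm:main}
For every planar graph $H$, all integers $k\geq1$ and $r\geq0$, and every $\cmso$ sentence $\psi$, the problem $(\tw\leq r,\psi)$-MWIS can be solved in polynomial time on $(k,H)$-free graphs.
\end{theorem}

Planarity is necessary unless $\mathsf{P}=\mathsf{NP}$. If $H$ is non-planar, then all planar graphs are $(k,H)$-free, and the problem is NP-hard already for $r=0$~\cite{GJS}.

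For $H=K_2$, \cref{thm:main} follows from a theorem of Bodlaender, Fomin, and Korhonen~\cite{BFK}. For independent sets, Bonamy et al.~\cite{Bonamy} gave a quasi-polynomial algorithm when $H=K_3$, and Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} extended it to all planar $H$. Both papers conjecture a polynomial bound, which is the case $r=0$ of \cref{thm:main}. For general $r$, Bonnet et al.~\cite{BCMPR} obtained a quasi-polynomial approximation scheme for hereditary properties on graphs with no large induced packing of long holes.

\Cref{thm:main} also applies to the packing problem itself. Nguyen, Scott, and Seymour~\cite{NSS} showed that $(k,K_3)$-free graphs can be recognised in polynomial time, and recognition for other planar graphs $H$ was raised as a question in~\cite{CRT}.

\begin{corollary}\label{cor:recognition}
For every planar graph $H$ and every integer $k\geq1$, one can decide in polynomial time whether a given graph has an induced packing of $k$ $H$-models.
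\end{corollary}

There are two obstacles to \cref{thm:main}. First, the input may contain large bicliques, and the branching that removes them in~\cite{Bonamy,CRT} takes quasi-polynomial time. Second, removing them only makes the treewidth logarithmic, which does not suffice for general $\psi$. For example, under the Exponential Time Hypothesis, a largest $K_4$-minor-free induced subgraph cannot be found in $2^{o(w\log w)}n^{\mathcal{O}(1)}$ time on $n$-vertex graphs of treewidth $w$~\cite{BST}.

We overcome both obstacles by arguments that loosely resemble the scheme of Ahn and Kwon~\cite{AK}. They grow a frame by extremal choices of ears and show that the edges between its parts are controlled, except at certain fragile ears. Too many exceptions force a large induced packing, so the exceptions can be set aside. We borrow their terms \emph{frame} and \emph{fragile}, though we do not use their theorem.

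\subsection{Proof overview}

\paragraph{Containers.}
We first compute polynomially many biclique-free sets such that every biclique-free set lies in one of them, up to boundedly many vertices (\cref{prop:containers}). This extends the theorem of Farber~\cite{Farber} and Balas and Yu~\cite{BY} on maximal independent sets in graphs without large induced matchings. Related families of quasi-polynomial size appear in~\cite{CEL,GLMN}.

Let $S$ be the unknown set. If almost every vertex of $S$ has few neighbours in some fixed large biclique, then induction on $k$ applies. Otherwise, in the spirit of Farber's argument, we take a minimal subset of $S$ for which this fails. By minimality, induction still recovers an approximation of that subset, which we call a \emph{core}.

\paragraph{Frames and fragile sets.}
A \emph{frame} is a biclique-free set containing almost all of the core. The edges between two frames contain no large biclique. Hence few vertices meet all bicliques in the union of two frames. These vertices can be chosen outside the core, unless the core contains a \emph{fragile} set, which is shared by many otherwise disjoint bicliques. Many disjoint fragile sets give a large induced packing. After setting the fragile sets aside, a locally maximum frame contains almost all of $S$. This local search follows the sparse--dense partition algorithm of Feder, Hell, Klein, and Motwani~\cite{FHKM}.

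\paragraph{Ears.}
By~\cite{Bonamy,CRT}, a container has a \emph{modulator} $Z$ of size $\mathcal{O}(\log n)$, that is, a set whose deletion leaves bounded treewidth. A solution could a priori connect the vertices of $Z$ in $\abs{Z}^{\Theta(\abs{Z})}$ ways. We greedily choose pairwise non-adjacent ears of $Z$, each with few neighbours in $Z$. The pairs that they join form a sparse graph, as otherwise there is a large induced packing. After enlarging $Z$ by a constant factor, \emph{all} such ears join pairs of one sparse graph $\Gamma$ (\cref{prop:ears}). The enlargement uses the marking technique of protrusion decompositions~\cite{FLMS,Kim}.

\paragraph{Signatures.}
We cut a partial solution into pieces with bounded boundary, one for each clique of $\Gamma$. There are $\mathcal{O}(\abs{Z})$ cliques, and they do not depend on the solution. The logical types of the pieces thus form a signature of $\mathcal{O}(\abs{Z})$ bits, and dynamic programming takes polynomial time.

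\subsection{Organisation}

\Cref{sec:prelim} collects the results that we cite. \Cref{sec:thin} studies bicliques in graphs without large induced packings of them, and \cref{sec:frames} constructs the containers. \Cref{sec:ears,sec:signatures} treat biclique-free graphs with a small modulator. We prove the main results in \cref{sec:proof} and close with open problems in \cref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[p]:=\{1,\ldots,p\}$. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]:=X\cup N(X)$. The vertices in $N(X)$ are \emph{adjacent to $X$}. A vertex set is \emph{connected} if it is non-empty and induces a connected graph. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

We allow cliques to be empty. A $d$-degenerate graph on $n$ vertices has at most $dn$ edges and at most $2^dn+1$ cliques, each of size at most $d+1$. We write $kH$ for the disjoint union of $k$ copies of $H$. Being $(k,H)$-free is preserved by vertex deletions and edge contractions, and it excludes induced subdivisions of $kH$.

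A quantity is \emph{bounded} if it is at most a constant depending only on the parameters fixed at that point. Constants in asymptotic notation may depend on the same parameters.

The next theorem is due to Bonamy et al.~\cite{Bonamy} for $H=K_3$.

\begin{theorem}[Chudnovsky, Reinald, and Thomass\'e~{\cite[Theorem~3]{CRT}}]\label{thm:log}
Fix a planar graph $H$ and integers $k$ and $s$. Every $(k,H)$-free graph $G$ on $n\geq2$ vertices with no $K_{s,s}$ subgraph has a set $Z$ of $\mathcal{O}(\log n)$ vertices such that $G-Z$ has no $H$ minor.
\end{theorem}

\begin{theorem}[Kim et al.~\cite{Kim}]\label{thm:deletion}
Fix a planar graph $H$. Given an $n$-vertex graph $G$ and an integer $m$, one can find a set $Z$ of at most $m$ vertices such that $G-Z$ has no $H$ minor, if there is one, in $2^{\mathcal{O}(m)}n^{\mathcal{O}(1)}$ time.
\end{theorem}

Dvo\v{r}\'ak proved that graphs with no $K_{s,s}$ subgraph and no induced subdivision of a fixed graph have bounded expansion. We need only the following consequence.

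\begin{theorem}[Dvo\v{r}\'ak~\cite{Dvorak}]\label{thm:dvorak}
For every graph $F$ and integer $s$, there is an integer $d$ with the following property. If $G$ has no $K_{s,s}$ subgraph and no induced subdivision of $F$, then every graph whose $1$-subdivision is a subgraph of $G$ is $d$-degenerate.
\end{theorem}

A \emph{sunflower} with \emph{kernel} $K$ is a family of distinct sets any two of which intersect exactly in $K$. Its \emph{petals} are its members with $K$ removed.

\begin{theorem}\label{thm:classical}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item \textup{(K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST})} For fixed $s$, an $n$-vertex graph with no $K_{s,s}$ subgraph has $o(n^2)$ edges.
\item \textup{(Erd\H{o}s and Rado~\cite{ER})} Every family of more than $p!(L-1)^p$ distinct sets of size $p$ contains a sunflower with $L$ members.
\item \textup{(Haussler and Welzl~\cite{HW})} Fix $D$ and $\varepsilon>0$. For every finite set system of VC-dimension at most $D$ and every probability measure on its ground set, some set of bounded size meets all members of measure at least $\varepsilon$.
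\end{enumerate}
\end{theorem}

\subsection{Treewidth and logic}

For planar $H$, the $H$-minor-free graphs have bounded treewidth~\cite{RS}. For fixed $w$, a tree-decomposition of width at most $w$ can be found in linear time if one exists~\cite{Bodlaender}. Our tree-decompositions are rooted, and $\beta(x)$ denotes the bag of a node $x$. The following lemma is a variant of a standard greedy argument.

\begin{lemma}\label{lem:greedy}
Let $R$ be a graph of treewidth at most $w$, let $E$ be a finite set, and for each $e\in E$, let $\mathcal{C}_e$ be a family of connected sets in $R$. There are $E'\subseteq E$ and $W\subseteq V(R)$ with $\abs{W}\leq(w+1)\abs{E'}$ such that
\begin{itemize}
\item there are pairwise anticomplete sets $C_e\in\mathcal{C}_e$ for $e\in E'$, and
\item for every $e\in E\setminus E'$, the set $W$ meets all members of $\mathcal{C}_e$.
\end{itemize}
\end{lemma}
\begin{proof}
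Take a tree-decomposition of width at most $w$. The nodes whose bags meet a connected set $C$ form a subtree, and we call its root the \emph{top} of $C$. Start with $E'=W=\emptyset$. While possible, choose $e\in E\setminus E'$ and $C_e\in\mathcal{C}_e$ disjoint from $W$ so that the top $x$ of $C_e$ is as deep as possible. Then add $e$ to $E'$ and $\beta(x)$ to $W$. At the end, the size bound and the second item hold.

Let $C_e$ have top $x$, and let $C'$ be chosen later. Every vertex of $N[C_e]$ lies in a bag at or below $x$. If $C'$ met such a bag, then its top would be strictly below $x$, because $C'$ avoids $\beta(x)$. This contradicts the choice of $C_e$. Hence $C_e$ and $C'$ are anticomplete.
\end{proof}

For a finite set $\Lambda$, a \emph{$\Lambda$-graph} is a graph in which some vertices carry distinct labels from $\Lambda$. To \emph{glue} labelled graphs, we take their disjoint union, identify vertices with equal labels, and remove parallel edges. For a sentence $\varphi$, two $\Lambda$-graphs $G_1$ and $G_2$ are \emph{$\varphi$-equivalent} if they use the same labels and, for every $\Lambda$-graph $F$, the gluing of $G_1$ and $F$ satisfies $\varphi$ exactly when the gluing of $G_2$ and $F$ does.

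\begin{theorem}[Courcelle~\cite{Courcelle}; see also~\cite{Meta}]\label{thm:courcelle}
Fix a $\cmso$ sentence $\varphi$ and integers $p$ and $w$. If $\abs{\Lambda}\leq p$, then the $\Lambda$-graphs fall into a bounded number of $\varphi$-equivalence classes. Given a $\Lambda$-graph of treewidth at most $w$, one can determine its class and decide whether it satisfies $\varphi$ in linear time.
\end{theorem}

\section{Bicliques in thin graphs}\label{sec:thin}

An \emph{$s$-biclique} is a pair $(B,C)$ of disjoint sets of size $s$, its \emph{sides}, such that every vertex of $B$ is adjacent to every vertex of $C$. Edges inside a side are allowed. We often identify the biclique with $B\cup C$. A vertex set is \emph{$s$-sparse} if it contains no $s$-biclique. A graph is \emph{$(k,t)$-thin} if it has no induced packing of $k$ $t$-bicliques.

In this section and the next, we fix positive integers $k$ and $t$, and $G$ is a $(k,t)$-thin graph. Both parts of the following observation are instances of the pigeonhole principle.

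\begin{observation}\label{obs:count}
The following hold for every positive integer $s$.
\begin{enumerate}[label=(\roman*)]
\item If no $s$-biclique has one side in $X$ and the other in $S$, then at most $(s-1)\binom{\abs{X}}{s}$ vertices of $S$ have at least $s$ neighbours in $X$.
\item If for all $i,j\in[p]$, no $s$-biclique has one side in $J_i$ and the other in $J_j$, then $J_1\cup\cdots\cup J_p$ is $ps$-sparse.
\end{enumerate}
\end{observation}

The next lemma, which is also used in~\cite{CRT}, turns disjoint bicliques in a sparse set into an induced packing.

\begin{lemma}\label{lem:disjoint}
For every $s$, there is an integer $\nu(s)$, depending only on $k$, $t$, and $s$, such that no $s$-sparse set in $G$ contains $\nu(s)$ disjoint $t$-bicliques. Consequently, every $s$-sparse set becomes $t$-sparse after deleting at most $2t\nu(s)$ vertices.
\end{lemma}
\begin{proof}
By \cref{thm:classical}(i), the union of $q$ disjoint $t$-bicliques in an $s$-sparse set spans $o(q^2)$ edges. If $q$ is large, then $k$ of them chosen at random are pairwise anticomplete with positive probability, a contradiction. For the second statement, delete a maximal family of disjoint $t$-bicliques.
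\end{proof}

We now prove an Erd\H{o}s--P\'osa-type statement in which the dominating vertices must come from a prescribed set.

\begin{lemma}\label{lem:dominate}
Let $S$ and $A$ be disjoint $t$-sparse sets in $G$. There is a set $X\subseteq S$ of bounded size such that for every $t$-biclique $(B,C)$ with $B\subseteq A$ and $C\subseteq S$, some vertex of $B$ has a neighbour in $X$.
\end{lemma}
\begin{proof}
Call such a biclique \emph{crossing}. We may assume that there is one. Let $q:=\nu(2t+1)$.

\begin{claim}\label{clm:matching}
There are no crossing bicliques $(B_1,C_1),\ldots,(B_q,C_q)$ such that $B_i$ and $C_j$ are anticomplete whenever $i\neq j$.
\end{claim}
\begin{subproof}
Such bicliques are pairwise disjoint, since a common vertex of two of them gives an edge between some $B_i$ and $C_j$ with $i\neq j$. Let $U$ be their union. Every vertex of $U\cap A$ has exactly $t$ neighbours in $U\cap S$.

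Each side of a $(2t+1)$-biclique in $U$ has $t+1$ vertices in $A$ or $t+1$ vertices in $S$. The two sides cannot use the same set, as $A$ and $S$ are $t$-sparse. They cannot use different sets, by the bound on neighbours. Thus $U$ is $(2t+1)$-sparse, contradicting \cref{lem:disjoint}.
\end{subproof}

The set system $\{N(a)\cap S:a\in A\}$ has VC-dimension less than $(q+1)t$. Indeed, suppose that it shatters a set of this size. Split that set into parts $C_1,\ldots,C_q$ and $\{y_1,\ldots,y_t\}$, each of size $t$. For $i\in[q]$ and $j\in[t]$, choose $b_{i,j}\in A$ whose neighbourhood in the shattered set is $C_i\cup\{y_j\}$. The sets $B_i:=\{b_{i,1},\ldots,b_{i,t}\}$ contradict \cref{clm:matching}.

Let $\varepsilon:=1/(tq^2)$. Suppose that under some probability distribution on the crossing bicliques $(B,C)$, each vertex of $S$ is adjacent to $B$ with probability at most $\varepsilon$. Take $q$ independent samples. For $i\neq j$, there is an edge between $B_i$ and $C_j$ with probability at most $t\varepsilon$. By the union bound, some outcome contradicts \cref{clm:matching}.

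By the minimax theorem, there is therefore a probability measure on $S$ under which $N(B)\cap S$ has measure greater than $\varepsilon$ for every crossing $(B,C)$. Each such $B$ contains a vertex $b$ for which $N(b)\cap S$ has measure at least $\varepsilon/t$. Now \cref{thm:classical}(iii) gives $X$.
\end{proof}

For vertex sets $A$ and $X$, let $A\langle X\rangle$ be the set of vertices in $A$ with fewer than $t$ neighbours in $X$. The following lemma lets us merge a known sparse set with an unknown one, after guessing boundedly many vertices.

\begin{lemma}\label{lem:merge}
There is a constant $\alpha=\alpha(k,t)$ such that for all $t$-sparse sets $S$ and $A$ in $G$, there are sets $X\subseteq S$ and $Y\subseteq V(G)$, each of size at most $\alpha$, for which $(S\cup A\langle X\rangle)\setminus Y$ is $t$-sparse.
\end{lemma}
\begin{proof}
For $j=1,\ldots,t^2$ in turn, obtain $X_j$ by applying \cref{lem:dominate} to $S\setminus(X_1\cup\cdots\cup X_{j-1})$ and $A\setminus S$. Let $X$ be the union of these disjoint sets.

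Suppose that there is a $2t$-biclique $(B,C)$ with $B\subseteq A\langle X\rangle\setminus S$ and $C\subseteq S$. Then $\abs{C\cap X}<t$, so there is a $t$-biclique $(B',C')$ with $B'\subseteq B$ and $C'\subseteq C\setminus X$. Every $X_j$ contains a vertex adjacent to $B'$. Hence some vertex of $B'$ has at least $t$ neighbours in $X$, a contradiction.

By \cref{obs:count}(ii), $S\cup A\langle X\rangle$ is $4t$-sparse, and \cref{lem:disjoint} gives $Y$.
\end{proof}

\section{Frames and containers}\label{sec:frames}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:containers}
For all positive integers $k$ and $t$, there are a constant $\gamma(k,t)$ and a polynomial-time algorithm with the following property. Given a $(k,t)$-thin graph $G$, it outputs a family $\mathcal{F}(G)$ of $t$-sparse sets such that for every $t$-sparse set $S$, some $F\in\mathcal{F}(G)$ satisfies $\abs{S\setminus F}\leq\gamma(k,t)$.
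\end{proposition}

Let
\[
M:=\nu(4t),\qquad h:=2tM,\qquad \eta:=2h+2(t-1)\binom{2t}{t}.
\]
For a $2t$-biclique $Q$, a vertex is \emph{$Q$-heavy} if it has at least $t$ neighbours in one side of $Q$. In particular, the vertices of $Q$ are $Q$-heavy.

A \emph{core} is a $t$-sparse set $F$ which contains more than $\eta$ $Q$-heavy vertices for every $2t$-biclique $Q$ of $G$. An \emph{$F$-frame} is a $t$-sparse set $J$ with $\abs{F\setminus J}\leq h$. Note that $F$ is itself an $F$-frame. We begin by restricting the edges between two frames.

\begin{lemma}\label{lem:frames}
Let $F$ be a core and let $J$ and $J'$ be $F$-frames. No $2t$-biclique has one side in $J$ and the other in $J'$. Consequently, the union of $p$ $F$-frames is $2tp$-sparse.
\end{lemma}
\begin{proof}
Suppose that $Q=(B,C)$ is a $2t$-biclique with $B\subseteq J$ and $C\subseteq J'$. By \cref{obs:count}(i), at most $(t-1)\binom{2t}{t}$ vertices of $J$ have at least $t$ neighbours in $B$. The same holds for $J'$ and $C$. All but at most $2h$ vertices of $F$ lie in $J\cap J'$, so $F$ contains at most $\eta$ $Q$-heavy vertices, a contradiction. The second statement follows from \cref{obs:count}(ii).
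\end{proof}

Let $L\geq\max\{M,2\}$ be an integer, to be fixed by the next lemma. A non-empty subset $K$ of a core $F$ is \emph{fragile} if the union of some two $F$-frames contains $L$ $t$-bicliques whose vertex sets form a sunflower with kernel $K$.

\begin{lemma}\label{lem:fragile}
If $L$ is sufficiently large in terms of $k$ and $t$, then no core contains $M$ disjoint fragile sets.
\end{lemma}
\begin{proof}
Suppose that $K_1,\ldots,K_M$ are disjoint fragile subsets of a core $F$. Their union $K$ has size at most $h$. For each $i\in[M]$, fix a sunflower with kernel $K_i$ and two $F$-frames whose union contains it.

Call a petal \emph{bad} if it meets $K$ or contains a vertex with at least $2t$ neighbours in $K$. As $K$ lies in the frame $F$, \cref{lem:frames} and \cref{obs:count}(i) show that each $F$-frame has at most $(2t-1)\binom{h}{2t}$ such vertices. So the number of bad petals in each sunflower is bounded independently of $L$.

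Consider two of the sunflowers. Their petals cover at most $4tL$ vertices and lie in four frames. By \cref{lem:frames} and \cref{thm:classical}(i), these vertices span $o(L^2)$ edges. Every vertex lies in at most one petal of each sunflower. Hence only $o(L^2)$ pairs of petals, one from each sunflower, fail to be anticomplete.

Choose a petal $D_i$ from each sunflower independently and uniformly at random. If $L$ is large, then with positive probability none of them is bad and they are pairwise anticomplete. In that case the sets $K_i\cup D_i$ are $M$ disjoint $t$-bicliques. Let $U$ be their union.

A vertex of $D_i$ has fewer than $2t$ neighbours in $K$, fewer than $2t$ in $D_i$, and no others in $U$. So every $4t$-biclique in $U$ lies in $K$, which is $t$-sparse. Thus $U$ is $4t$-sparse, contradicting \cref{lem:disjoint}.
\end{proof}

Fix such an $L$, and let $z:=2t\cdot(2t)!(L-1)^{2t}$. For a $t$-sparse set $F$ and a set $Y\subseteq F$, we define a $t$-sparse set $J(F,Y)$ as follows. Call a set $J$ \emph{valid} if it is $t$-sparse and $J\cap F=F\setminus Y$. Start with $J:=F\setminus Y$. As long as there is a valid set $J'$ with $\abs{J'}=\abs{J}+1$ and $\abs{J\setminus J'}\leq z$, replace $J$ by $J'$. Let $J(F,Y)$ be the final set. It is computed in polynomial time.

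\begin{lemma}\label{lem:local}
Every core $F$ has a subset $Y$ of size at most $h$ such that $\abs{S\setminus J(F,Y)}\leq h+z$ for every $t$-sparse set $S\supseteq F$.
\end{lemma}
\begin{proof}
Let $Y$ be the union of a maximal family of disjoint fragile subsets of $F$. By \cref{lem:fragile}, $\abs{Y}\leq h$. The sets $J:=J(F,Y)$ and $S':=S\setminus Y$ are valid, and hence are $F$-frames.

Take a maximal family of $t$-bicliques in $J\cup S'$ that are pairwise disjoint outside $F$. Every $t$-biclique has a vertex outside $F$, so their vertex sets are distinct. Suppose that $L$ of them form a sunflower. Its kernel is a subset of $F\setminus Y$. If the kernel is non-empty, then it is fragile, contradicting the choice of $Y$. If it is empty, then the $4t$-sparse set $J\cup S'$ contains $M$ disjoint $t$-bicliques, contradicting \cref{lem:disjoint}.

By \cref{thm:classical}(ii), the set $D$ of vertices outside $F$ covered by the family has size at most $z$. By maximality, $D$ meets every $t$-biclique in $J\cup S'$, so $(J\cup S')\setminus D$ is valid. If $\abs{S'\setminus J}>z$, then this set is larger than $J$. Deleting vertices of $S'\setminus J$ from it, we obtain a valid set of size $\abs{J}+1$ that omits at most $z$ vertices of $J$. This contradicts the definition of $J$. Hence $\abs{S\setminus J}\leq\abs{Y}+z$.
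\end{proof}

\begin{proof}[Proof of \cref{prop:containers}]
We use induction on $k$. For $k=1$, we output $\{V(G)\}$. Let $k\geq2$. If $G$ has no $2t$-biclique, then we delete a maximal family of disjoint $t$-bicliques and output the remaining set, which suffices by \cref{lem:disjoint}. So assume that $G$ has a $2t$-biclique.

Let $p:=\binom{2t}{t}^2$. For a $2t$-biclique $Q=(B,C)$, let $U_1,\ldots,U_p$ be the sets $V(G)\setminus N[B'\cup C']$, where $B'\subseteq B$ and $C'\subseteq C$ have size $t$. Each $G[U_i]$ is $(k-1,t)$-thin, and every vertex that is not $Q$-heavy lies in some $U_i$. With $\alpha$ as in \cref{lem:merge}, let
\[
\theta:=\eta+p\alpha,\qquad \theta':=\theta+1+p\,\gamma(k-1,t)+p(t-1)\binom{\alpha}{t}.
\]
The algorithm tries every choice of
\begin{itemize}
\item a $2t$-biclique $Q$ and sets $A_i\in\mathcal{F}(G[U_i])$ for $i\in[p]$, and
\item vertex sets $X_1,\ldots,X_p$ of size at most $\alpha$, a set $Y$ of size at most $p\alpha$, and a set $E$ of size at most $\theta'$.
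\end{itemize}
For each choice, it forms
\[
F:=\bigl(E\cup A_1\langle X_1\rangle\cup\cdots\cup A_p\langle X_p\rangle\bigr)\setminus Y.
\]
If $F$ is $t$-sparse, it outputs $F$, together with $J(F,Y')$ for every $Y'\subseteq F$ of size at most $h$. This takes polynomial time.

Let $S$ be a $t$-sparse set. Call a set \emph{saturated} if it contains more than $\theta$ $Q$-heavy vertices for every $2t$-biclique $Q$. If $S$ is saturated, let $P$ be a minimal saturated subset of $S$. Otherwise, let $P:=S$. In both cases, there is a $2t$-biclique $Q$ such that $P$ contains at most $\theta+1$ $Q$-heavy vertices.

For this $Q$, choose $A_i\in\mathcal{F}(G[U_i])$ with $\abs{(S\cap U_i)\setminus A_i}\leq\gamma(k-1,t)$. Let $S_0:=S$. For $i=1,\ldots,p$, apply \cref{lem:merge} to $S_{i-1}$ and $A_i$. This gives sets $X_i\subseteq S_{i-1}$ and $Y_i$ such that
\[
S_i:=(S_{i-1}\cup A_i\langle X_i\rangle)\setminus Y_i
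\]
is $t$-sparse. Let $Y:=Y_1\cup\cdots\cup Y_p$, and let $E$ be the set of vertices of $P\setminus Y$ that lie in no $A_i\langle X_i\rangle$.

Each vertex of $E$ is $Q$-heavy, or lies in some $U_i\setminus A_i$, or has at least $t$ neighbours in some $X_i$. Since $E\cup X_i\subseteq S_{i-1}$, \cref{obs:count}(i) bounds the number of vertices of the last kind by $(t-1)\binom{\alpha}{t}$ for each $i$. Thus $\abs{E}\leq\theta'$, and the algorithm tries this choice. The resulting set $F$ satisfies $P\setminus Y\subseteq F\subseteq S_p$, so it is $t$-sparse.

If $S$ is not saturated, then $\abs{S\setminus F}\leq p\alpha$. Otherwise $P$ is saturated, and $F$ is a core because $\theta-p\alpha=\eta$. By \cref{lem:local}, some output $J(F,Y')$ omits at most $h+z$ vertices of $S_p$. As $S\setminus Y\subseteq S_p$, it omits at most $h+z+p\alpha$ vertices of $S$.
\end{proof}

\section{Ears of a modulator}\label{sec:ears}

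In this section and the next, we fix a graph $H$, integers $k$, $s$, $w$, and $r$, and a $\cmso$ sentence $\psi$. An \emph{instance} is a pair $(G,Z)$ such that $G$ is $(k,H)$-free, $G$ has no $K_{s,s}$ subgraph, and $G-Z$ has treewidth at most $w$.

For $X\subseteq V(G)$ and a pair $e$ of distinct vertices of $X$, an \emph{$e$-ear of $X$} is a connected subset of $V(G)\setminus X$ to which both vertices of $e$ are adjacent. Let $d_0$ be the constant of \cref{thm:dvorak} for $kH$ and $s$, and let
\[
c_0:=d_0+1,\qquad c:=3r+2c_0.
\]
A connected subset of $V(G)\setminus Z$ is \emph{light} if at most $c$ vertices of $Z$ are adjacent to it. For $X\supseteq Z$, let $\Gamma(X)$ be the graph on $X$ whose edges are the pairs $e$ for which $X$ has a light $e$-ear. We aim to make this graph sparse.

\begin{proposition}\label{prop:ears}
Given an instance $(G,Z)$, one can find in polynomial time a set $X\supseteq Z$ of size $\mathcal{O}(\abs{Z})$ such that
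\begin{enumerate}[label=(\roman*)]
\item every vertex outside $X$ has at most $c_0$ neighbours in $Z$, and
\item $\Gamma(X)$ has bounded degeneracy.
\end{enumerate}
\end{proposition}

We first handle ears that form an induced packing.

\begin{lemma}\label{lem:ears}
For every integer $a$, there is a constant $d(a)$ with the following property. Let $(G,Z)$ be an instance, let $X\subseteq V(G)$, and let $E$ be a set of pairs of vertices of $X$. Suppose that $X$ has pairwise anticomplete $e$-ears $C_e$ for $e\in E$, and that at most $a$ vertices of $X$ are adjacent to each $C_e$. Then the graph $(X,E)$ is $d(a)$-degenerate.
\end{lemma}
\begin{proof}
Delete all vertices outside $X$ and the ears, and contract each ear to a vertex. The resulting graph is $(k,H)$-free and contains the $1$-subdivision of $(X,E)$. The contracted vertices have degree at most $a$, so it has no $K_{s',s'}$ subgraph for $s':=\max\{s,a+1\}$. Now apply \cref{thm:dvorak}.
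\end{proof}

\begin{proof}[Proof of \cref{prop:ears}]
Fix a tree-decomposition of $G-Z$ of width at most $w$. We construct $X$ in three steps.

\medskip\noindent\textbf{Step 1.} Let $W_0$ be the set of vertices outside $Z$ with more than $c_0$ neighbours in $Z$. Assign distinct pairs of vertices of $Z$ to as many vertices of $W_0$ as possible, so that each vertex receives a pair of its neighbours. By \cref{thm:dvorak}, the assigned pairs form a $d_0$-degenerate graph on $Z$. If a vertex of $W_0$ received no pair, then its neighbours in $Z$ would form a clique of size greater than $d_0+1$ in that graph. Hence every vertex of $W_0$ receives a pair, and $\abs{W_0}\leq d_0\abs{Z}$.

\medskip\noindent\textbf{Step 2.} For each pair $e$ of vertices of $Z$, let $\mathcal{C}_e$ be the family of $e$-ears of $Z$ to which at most $2c$ vertices of $Z$ are adjacent. Apply \cref{lem:greedy} in $G-Z$ to obtain a set $E_1$ of pairs and a vertex set $W_1$. By \cref{lem:ears}, the graph $(Z,E_1)$ is $d(2c)$-degenerate, so $\abs{W_1}=\mathcal{O}(\abs{Z})$.

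The greedy procedure runs in polynomial time here. To find its next ear, try every node $x$ and every $A\subseteq Z$ of size at most $2c$. Consider the vertices that occur only in bags at or below $x$, are not yet in $W_1$, and have no neighbour in $Z\setminus A$. It suffices to inspect the components that they induce.

\medskip\noindent\textbf{Step 3.} For each vertex of $W_0\cup W_1$, mark a node whose bag contains it. Close the marked set under lowest common ancestors, which at most doubles its size. Let $W$ be the union of the marked bags, and let $X:=Z\cup W$. Then $\abs{X}=\mathcal{O}(\abs{Z})$, and (i) holds. Each component of the tree with the marked nodes removed is adjacent to at most two marked nodes. Therefore
\begin{equation}\label{eq:W}
\text{at most $2(w+1)$ vertices of $W$ are adjacent to any component of $G-X$.}
\end{equation}

It remains to prove (ii). For $u\notin X$, let $\rho(u)$ be the set of vertices of $X$ that are adjacent to some light connected subset of $V(G)\setminus X$ containing $u$.

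\begin{claim}\label{clm:reach}
For every $u\notin X$, we have $\abs{\rho(u)}\leq b:=d(2c)+1+2(w+1)$.
\end{claim}
\begin{subproof}
Let $e$ be a pair of vertices in $\rho(u)\cap Z$. The union of the two light sets witnessing this is a member of $\mathcal{C}_e$ that avoids $W_1$, so $e\in E_1$. Thus $\rho(u)\cap Z$ is a clique of $(Z,E_1)$ and has size at most $d(2c)+1$. By~\eqref{eq:W}, $\abs{\rho(u)\cap W}\leq2(w+1)$.
\end{subproof}

Let $X'\subseteq X$, and let $E$ be the set of edges of $\Gamma(X)$ inside $X'$. Apply \cref{lem:greedy} in $G-X$ to the families of light $e$-ears of $X$ for $e\in E$, and let $E'$ and $W'$ be the resulting sets. By~\eqref{eq:W} and \cref{lem:ears}, we have $\abs{E'}\leq d'\abs{X'}$, where $d':=d(c+2w+2)$.

Every $e\in E\setminus E'$ has a light ear meeting $W'$, and so $e\subseteq\rho(u)$ for some $u\in W'$. By \cref{clm:reach},
\[
\abs{E}\leq\abs{E'}+b^2\abs{W'}\leq d'\bigl(1+(w+1)b^2\bigr)\abs{X'}.
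\]
Since $X'$ was arbitrary, $\Gamma(X)$ has bounded degeneracy.
\end{proof}

\section{Signatures}\label{sec:signatures}

Having treewidth at most $r$ is expressible in $\cmso$ through finitely many excluded minors. Let $\varphi$ be the conjunction of this property with $\psi$. A set $S$ is \emph{feasible} if $G[S]$ satisfies $\varphi$. We show that the dependence on the modulator is single-exponential.

\begin{proposition}\label{prop:sparse}
Given an instance $(G,Z)$ with $n$ vertices and rational vertex weights, one can find a feasible set of maximum weight, or report that there is none, in $2^{\mathcal{O}(\abs{Z})}n^{\mathcal{O}(1)}$ time.
\end{proposition}

For the next lemma, let $(G,Z)$ be an instance and let $X\supseteq Z$ satisfy (i) and (ii) of \cref{prop:ears}. For $U\subseteq V(G)\setminus X$, a \emph{partial solution} in $U$ is a set $S\subseteq U$ such that $G[S\cup X]$ has treewidth at most $r$.

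\begin{lemma}\label{lem:signature}
Let $U\subseteq V(G)\setminus X$, and suppose that $B:=N(U)\setminus X$ has size at most $w+1$. There is a polynomial-time computable function $\sigma$ on the partial solutions in $U$, taking $2^{\mathcal{O}(\abs{X}+1)}$ values, with the following property. If $\sigma(S)=\sigma(S')$ and $X\subseteq P\subseteq V(G)\setminus U$, then $S\cup P$ is feasible if and only if $S'\cup P$ is.
\end{lemma}
\begin{proof}
Let $S$ be a partial solution in $U$. We first choose the vertices at which to cut it.

Consider a set $A\subseteq Z$ with $r+1\leq\abs{A}\leq r+c_0$, and let $\mathcal{D}_A$ be the family of connected sets $C\subseteq S$ with $N(C)\cap Z=A$. This family has no $r+1$ disjoint members. Otherwise $G[S\cup X]$ would have a $K_{r+1,r+1}$ minor, and hence treewidth greater than $r$. Applying \cref{lem:greedy} in $G[S]$ to $r+1$ copies of $\mathcal{D}_A$, we see that at most $r(r+1)$ vertices suffice to meet all its members.

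Let $Y_A$ be a smallest set meeting all members of $\mathcal{D}_A$. We find it by exhaustive search. To test a candidate, delete it from $G[S]$ together with all vertices having a neighbour in $Z\setminus A$, and inspect the remaining components.

Let $Y$ be the union of the sets $Y_A$. For each $y\in Y$, choose a set $A(y)$ with $y\in Y_{A(y)}$. By the minimality of $Y_{A(y)}$, some $C_y\in\mathcal{D}_{A(y)}$ contains $y$. Give the vertices $y\in Y$ distinct labels of the form $(A(y),i)$ with $i\in[r(r+1)]$. Label each vertex of $X\cup B$ by itself.

\begin{claim}\label{clm:small}
At most $r$ vertices of $Z$ are adjacent to any component of $G[S\setminus Y]$.
\end{claim}
\begin{subproof}
Otherwise, grow a connected subset of the component one vertex at a time, until more than $r$ vertices of $Z$ are adjacent to it. By \cref{prop:ears}(i), there are then at most $r+c_0$ of them. So this subset belongs to some $\mathcal{D}_A$ and avoids $Y_A$, a contradiction.
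\end{subproof}

An \emph{atom} is a subgraph of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item a component $Q$ of $G[S\setminus Y]$, together with all edges from $Q$ to $X\cup B\cup Y$;
\item a vertex $y\in Y$, together with all edges from $y$ to $X\cup B$;
\item an edge of $G[Y]$.
\end{enumerate}
The \emph{support} of an atom consists of its vertices in $X$ and the elements of $A(y)$ for all its vertices $y\in Y$.

\begin{claim}\label{clm:support}
The support of every atom is a clique of $\Gamma(X)$.
\end{claim}
\begin{subproof}
For an atom of kind (a), any two vertices of the support are adjacent to a connected set of the form $Q$, $Q\cup C_y$, or $Q\cup C_y\cup C_{y'}$, where $y,y'\in N(Q)\cap Y$. For kind (b) we use $C_y$, and for an edge $yy'$ of kind (c) we use $C_y\cup C_{y'}$. Each of these sets avoids $X$. By \cref{clm:small}, at most $r+2(r+c_0)=c$ vertices of $Z$ are adjacent to it, so it is light.
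\end{subproof}

For each support $K$, let $G_K$ be the union of all atoms with support $K$. Its labels belong to
\[
\Lambda_K:=K\cup B\cup\{(A,i):A\subseteq K,\ i\in[r(r+1)]\}.
\]
This set does not depend on $S$, and it has bounded size by \cref{clm:support} and \cref{prop:ears}(ii). The treewidth of $G_K$ is at most $r+w+1$.

Let $\sigma(S)$ record which supports $K$ occur and, for each of them and each $B'\subseteq B$, the $\varphi$-equivalence class of the $\Lambda_K$-graph $G_K-B'$. By \cref{thm:courcelle}, it can be computed in polynomial time. The graph $\Gamma(X)$ has $\mathcal{O}(\abs{X}+1)$ cliques, and there are boundedly many possibilities for each. So $\sigma$ takes $2^{\mathcal{O}(\abs{X}+1)}$ values.

Finally, let $\sigma(S)=\sigma(S')$ and $X\subseteq P\subseteq V(G)\setminus U$. Write $G'_K$ for the graphs defined from $S'$, and let $B':=B\setminus P$. All neighbours of $S$ in $P$ lie in $X\cup B$. Hence $G[S\cup P]$ is the gluing of $G[P]$ and the graphs $G_K-B'$, and similarly for $S'$.

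Replace the graphs $G_K-B'$ by the graphs $G'_K-B'$ one at a time. At each step, we can first glue all the other graphs and forget their labels outside $\Lambda_K$, which gives a $\Lambda_K$-graph. By $\varphi$-equivalence, the step does not change whether $\varphi$ holds.
\end{proof}

\begin{proof}[Proof of \cref{prop:sparse}]
We try every possible intersection of the solution with $Z$ and delete the other vertices of $Z$. We then compute $X$ by \cref{prop:ears}, try every possible intersection with $X\setminus Z$, and delete the other vertices of $X\setminus Z$. These last deletions preserve (i) and (ii) of \cref{prop:ears}. There are $2^{\mathcal{O}(\abs{Z})}$ cases in total, and in each we seek a heaviest feasible set containing $X$.

Take a tree-decomposition of $G-X$ of width at most $w$ with $\mathcal{O}(n)$ nodes, in which every node has at most two children and the root bag is empty. For a node $x$, let $U_x$ be the set of vertices that occur only in bags strictly below $x$. Then $N(U_x)\setminus X\subseteq\beta(x)$, so \cref{lem:signature} applies to $U_x$. Moreover, $U_x$ is the disjoint union of the sets $U_{x'}$ for the children $x'$ of $x$ and a set $D_x$ of at most $2(w+1)$ vertices.

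From the leaves upwards, we compute a family $\mathcal{S}_x$ of partial solutions in $U_x$. The \emph{candidates} at $x$ are the unions of a subset of $D_x$ with one member of $\mathcal{S}_{x'}$ for each child $x'$. We discard the candidates that are not partial solutions, and keep a heaviest one for each value of $\sigma$. This takes $2^{\mathcal{O}(\abs{Z})}n^{\mathcal{O}(1)}$ time in total.

We claim that for every feasible set $T\supseteq X$ and every node $x$, there is $S\in\mathcal{S}_x$ such that $(T\setminus U_x)\cup S$ is feasible and at least as heavy as $T$. By induction, we may apply this to the children of $x$ one after the other. We obtain a feasible set $T'$, at least as heavy as $T$, such that $T'\setminus U_x=T\setminus U_x$ and $T'\cap U_x$ is a candidate. This candidate is a partial solution, since $G[T']$ has treewidth at most $r$. By \cref{lem:signature}, we can replace it by the member of $\mathcal{S}_x$ with the same value of $\sigma$. This proves the claim.

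At the root $x$, we have $U_x=V(G)\setminus X$. We return a heaviest feasible set of the form $S\cup X$ with $S\in\mathcal{S}_x$, if there is one.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

Let $H$ be a planar graph, which we may assume to be non-null. Let $t:=\abs{V(H)}$, and let $w$ bound the treewidth of the $H$-minor-free graphs.

\begin{proof}[Proof of \cref{thm:main}]
Let $G$ be a $(k,H)$-free graph on $n\geq2$ vertices. Contracting a perfect matching of $K_{t,t}$ gives $K_t$, so every $t$-biclique is an $H$-model. Thus $G$ is $(k,t)$-thin, and we can compute $\mathcal{F}(G)$ by \cref{prop:containers}. Let
\[
g:=\gamma(k,t)+2t\nu(r+1),\qquad s:=t+g.
\]
A feasible set $S$ is $(r+1)$-sparse. By \cref{lem:disjoint}, it becomes $t$-sparse after deleting at most $2t\nu(r+1)$ vertices. Hence $S\subseteq F\cup E$ for some $F\in\mathcal{F}(G)$ and some set $E$ of at most $g$ vertices.

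We try all such pairs $(F,E)$, of which there are polynomially many. The graph $G':=G[F\cup E]$ is $(k,H)$-free and has no $K_{s,s}$ subgraph. By \cref{thm:log,thm:deletion}, we can find in polynomial time a set $Z$ of $\mathcal{O}(\log n)$ vertices such that $G'-Z$ has no $H$ minor. Then $(G',Z)$ is an instance, and \cref{prop:sparse} solves the problem on $G'$ in polynomial time. We return the heaviest set found, or report that there is none.
\end{proof}

\begin{proof}[Proof of \cref{cor:recognition}]
Let $\psi$ express that a graph has an induced packing of $k$ $H$-models. Deleting a vertex from a minimal $H$-model leaves an $H$-minor-free graph, so a minimal model induces a graph of treewidth at most $w+1$. Therefore a graph has an induced packing of $k$ $H$-models if and only if it has an induced subgraph of treewidth at most $w+1$ satisfying $\psi$.

Let $v_1,\ldots,v_n$ be the vertices of the input graph, and let $G_i$ be the subgraph induced by $v_1,\ldots,v_i$. We consider $i=1,\ldots,n$ in order. If $G_{i-1}$ is $(k,H)$-free, then $G_i$ is $(k+1,H)$-free. So \cref{thm:main}, with $k+1$ in place of $k$ and with $r=w+1$, decides whether $G_i$ is $(k,H)$-free. We stop as soon as it is not.
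\end{proof}

\section{Open problems}\label{sec:open}

We finish with three questions. The exponent in \cref{thm:main} is large, and it depends on all of $H$, $k$, $r$, and $\psi$. The dependence on $\psi$ arises in \cref{lem:signature}, where we store a logical type for each of $\mathcal{O}(\log n)$ cliques.

\begin{question}
Can the exponent in \cref{thm:main} be made independent of $r$ and $\psi$?
\end{question}

The optimisation problem is NP-hard when $H$ is non-planar, but this does not decide the complexity of recognition. \Cref{prop:containers,prop:sparse} hold for every graph $H$. Planarity is needed to obtain a logarithmic modulator and to bound the treewidth of minimal models.

\begin{question}
Does \cref{cor:recognition} hold for every graph $H$, and in particular for $H=K_5$?
\end{question}

Lastly, a graph with no induced packing of $k$ holes may contain many pairwise anticomplete large cliques. It need not be thin, so our containers do not apply. An approximation scheme for such graphs is given in~\cite{BCMPR}.

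\begin{question}
Is $(\tw\leq r,\psi)$-MWIS solvable in polynomial time on graphs excluding $kC_4$ as an induced minor?
\end{question}

\end{document}
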